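# Cycles and ideals in Cuntz–Pimsner and Doplicher–Roberts algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary C\*-correspondence we give a necessary and sufficient condition for the Cuntz–Krieger uniqueness theorem, solving a problem posed by Eryüzlü Paulovicks and Tomforde. The same condition decides when the two Connes spectra of Doplicher, Pinzari and Zuccante are full, and these spectra always coincide. We deduce necessary and sufficient conditions for the simplicity of both of their algebras. We also give generators and a complete invariant for all ideals of any Cuntz–Pimsner algebra, whether gauge-invariant or not.

## 1. Introduction

Let $X$ be a C\*-correspondence over a C\*-algebra $A\neq0$, that is, a right Hilbert $A$-module with a \*-homomorphism $\phi:A\to\mathcal L(X)$. Nothing else is assumed unless stated. Write $X^k$ for the tensor powers, with $X^0=A$. Ideals are closed and two-sided, and products of sets denote closed linear spans.

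Put $J_X=\phi^{-1}(\mathcal K(X))\cap(\ker\phi)^\perp$. For an ideal $J\subset J_X$, let $\mathcal O(J,X)$ be the relative Cuntz–Pimsner algebra, and let $\mathcal O_X=\mathcal O(J_X,X)$. If $\phi$ is injective, let $\mathcal{DR}_X\supset\mathcal O_X$ be the Doplicher–Roberts algebra, denoted $\mathcal O_{X_{\mathcal A}}$ in [DPZ]. Its $k$-th spectral subspace is $\varinjlim_r\mathcal L(X^r,X^{r+k})$.

Each of these algebras carries a gauge action $\gamma$ of $\mathbb T$. For an algebra $B$ with such an action, the Connes spectrum used in [DPZ] is
$$\Gamma(B)=\{\lambda\in\mathbb T: N\cap\gamma_\lambda(N)\neq0\text{ for every nonzero ideal }N\subset B\}.$$

Theorem 4.7 of [DPZ] assumes that $\phi$ is injective and that $A$ is "$X$-simple". It shows that $\mathcal{DR}_X$ is simple if $\Gamma(\mathcal{DR}_X)=\mathbb T$ and some positive tensor power of $X$ contains an isometry commuting with $A$. It shows that $\mathcal O_X$ is simple if $X$ is full, $\Gamma(\mathcal O_X)=\mathbb T$, and either such an isometry exists or $\phi(A)\subset\mathcal K(X)$. The hypotheses on $\Gamma$ are not expressed in terms of $X$.

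### Previous results

* **Simplicity.** Schweizer [Sch] characterised simplicity of $\mathcal O_X$ for unital $A$, full $X$ and injective $\phi$. Mukohara and Suzuki [MS, Theorems 3.5 and 4.1] did so for σ-unital $A$ and faithful, nondegenerate, full, countably generated $X$. Other cases, including non-injective left actions, are treated in [CKO, KM1].
* **Uniqueness.** Carlsen, Kwaśniewski and Ortega [CKO] proved that the absence of cycles (defined below) is necessary for the Cuntz–Krieger uniqueness theorem, and sufficient when $\langle X,JX\rangle$ is liminal. Eryüzlü Paulovicks and Tomforde [ET] gave a sufficient Condition (S), and stated as an open problem the search for a necessary and sufficient condition. Kwaśniewski and Meyer [KM1, KM2], building on Olesen–Pedersen [OP] and Kishimoto, characterised uniqueness for Hilbert bimodules with two compatible inner products. For a general correspondence their criteria concern the whole fixed-point algebra of $\gamma$, rather than $A$ and $X$.
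* **Ideals.** The gauge-invariant ideals were classified by Katsura [Ka], and for Doplicher–Roberts algebras by Kwaśniewski [Kw]. The remaining ideals are understood for special classes, such as graph algebras [HS].

### New results

For $\alpha\in\operatorname{Aut}(H)$, let ${}_\alpha H$ be the Hilbert $H$-module $H$ with left action through $\alpha$.

**Definition.** Let $I$ be a nonzero ideal of $A$ with $\langle X,IX\rangle\subset I$.

* $I$ is a *cycle* if $IX^n\cong I$ as correspondences over $I$ for some $n\ge1$ (see [CKO]).
* $I$ is *reversible* if $IX$ is an $I$–$I$ imprimitivity bimodule. This means that $\langle IX,IX\rangle=I$ and the left action $I\to\mathcal K(IX)$ is an isomorphism.
* A *near-cycle* of length $n\geq1$ is a pair $(I,H)$, with $I$ reversible and $H\subset I$ a nonzero hereditary C\*-subalgebra, such that
$$HX^nH\cong{}_\alpha H\quad\text{for some }\alpha\in\operatorname{Aut}(H)\text{ with }\|\alpha-\mathrm{id}\|<2 .$$

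These objects lie *in $J$* if $I\subset J$. The bound $2$ is modelled on Elliott's notion of proper outerness.

**Throughout, $B$ denotes either $\mathcal O(J,X)$ or $\mathcal{DR}_X$. In the second case $\phi$ is injective and $J=J_X$.**

**Theorem A (uniqueness).** *The following are equivalent.*

(a) *Every nonzero ideal of $B$ contains a nonzero gauge-invariant ideal.*

(b) $\Gamma(B)=\mathbb T$.

(c) *$X$ has no near-cycle in $J$.*

*If $A$ is separable, it suffices to consider $H=I$ in* (c). *If $\phi$ is injective, then $\Gamma(\mathcal O_X)=\Gamma(\mathcal{DR}_X)$.*

For $\mathcal O_X$ and $\mathcal{DR}_X$, condition (a) says that every representation that is injective on $A$ is faithful. So Theorem A solves the problem of [ET]. The equivalence (a)⇔(b) is essentially due to [OP]; the new criterion is (c). Example 1 shows that near-cycles cannot be replaced by cycles.

**Theorem B (simplicity).**

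1. *$\mathcal O_X$ is simple if and only if $X$ has no cycle in $J_X$ and there is no ideal $0\ne Q\ne A$ with $\langle X,QX\rangle\subset Q$ and $\{a\in J_X:\langle X,aX\rangle\subset Q\}\subset Q$.*
2. *$\mathcal{DR}_X$ is simple if and only if $X$ has no cycle in $J_X$ and the following condition holds.*

   (U) *For each nonzero $a\in A_+$ there are $n\geq1$ and finitely many $T_i\in\mathcal L(X^{m_i},X^n)$, $m_i\ge1$, with $\sum_iT_i(\phi(a)\otimes1)T_i^*=1_{X^n}$.*
3. *If $X$ is not algebraically finitely generated, then $\mathcal{DR}_X$ is simple if and only if* (U) *holds.*
4. *Let $A$ and $\phi$ be unital and $X$ full. Then $\mathcal{DR}_X$ is simple if and only if $X^n\not\cong A$ for all $n\geq1$ and no ideal $0\neq Q\neq A$ satisfies $\langle X,QX\rangle\subset Q$.*

Part 1 removes all the standing hypotheses of [Sch] and [MS]. Parts 2–4 remove the isometry and Connes spectrum hypotheses from [DPZ, Theorem 4.7(b)] and give equivalences.

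For an ideal $N$, let $\operatorname{sp}_N(x)$ be the nonzero part of the spectrum of $x+N$.

**Theorem C (all ideals).** *Let $N,N'$ be ideals of $\mathcal O(J,X)$, and let $x$ range over $\bigcup_{k\ge1}X^k$.*

1. *$N$ is generated by $N\cap(A+XX^*)$ together with those elements $(x+x^*-1)_+$ that lie in $N$.*
2. *$N\subset N'$ if and only if $N\cap(A+XX^*)\subset N'$ and $\operatorname{sp}_{N'}(x)\subset\operatorname{sp}_N(x)$ for all $x$.*
3. *$N$ is gauge-invariant if and only if every $\operatorname{sp}_N(x)$ is invariant under all rotations.*
4. *A representation $\pi$ of $\mathcal O_X$ or $\mathcal{DR}_X$ is faithful if and only if it is injective on $A$ and every $\pi(x)$ has rotation-invariant spectrum.*
5. *All ideals of $\mathcal O(J,X)$ are gauge-invariant if and only if, for each of Katsura's T-pairs $(Q,Q')$ with $J\subset Q'$, the correspondence $X/XQ$ has no near-cycle in $Q'/Q$.*

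Part 2 gives a complete invariant for ideals; we do not determine its range. Part 4 is an analogue, for all correspondences, of Szymański's general uniqueness theorem for graphs [Sz]. Part 5 is the analogue of Condition (K).

## 2. Preliminaries

Let $B_k=\{b\in B:\gamma_\lambda(b)=\lambda^kb\text{ for all }\lambda\}$. We regard $A\subset B_0$ and $X^k\subset B_k$. Then $\langle x,y\rangle=x^*y$, $\mathcal K(X)=XX^*$ and $A\cap XX^*=J$.

For $k\ge0$ and $r\geq1$, let $B_k^{(r)}$ be the closed span of the spaces $X^{k+j}X^{j*}$, $0\le j\le r$, if $B=\mathcal O(J,X)$. Let $B_k^{(r)}=\mathcal L(X^r,X^{r+k})$ if $B=\mathcal{DR}_X$. In both cases:

* **(P1)** The spaces $B_k^{(r)}$ increase with $r$ and have dense union in $B_k$. Each $B_0^{(r)}$ is a C\*-algebra.
* **(P2)** $B_k^{(r)}X^m\subset X^{m+k}$ for $m\ge r$.
* **(P3)** If $b\in B_0^{(r)}$, $m\ge r$ and $bB_m\ne0$, then $bX^m\neq0$.

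Property (P3) holds in $\mathcal O(J,X)$ because $B_m=X^mB_0$. It holds in $\mathcal{DR}_X$ because $b\otimes1$ is a nonzero operator on $X^m$.

A gauge-invariant ideal $G$ has an approximate unit in $G\cap B_0$, and $G\cap B_0$ is the closure of $\bigcup_rG\cap B_0^{(r)}$. Call an ideal $N$ *hidden* if $N\ne0$ and $N\cap B_0=0$. Condition (a) of Theorem A says that there is no hidden ideal.

In $\mathcal O_X$ and $\mathcal{DR}_X$, every nonzero gauge-invariant ideal meets $A$ nontrivially. For $\mathcal O_X$ this is the gauge-invariant uniqueness theorem. For $\mathcal{DR}_X$, the ideal contains some nonzero $T\in\mathcal L(X^r)$, and hence some nonzero $\xi^*T\eta\in A$.

We use the following results of Katsura [Ka, §§8 and 11]. The assignment
$$G\mapsto(Q,Q')=\bigl(A\cap G,\ A\cap(G+XX^*)\bigr)$$
is a bijection from the gauge-invariant ideals of $\mathcal O(J,X)$ onto the T-pairs with $J\subset Q'$, and $\mathcal O(J,X)/G=\mathcal O(Q'/Q,X/XQ)$. In particular, $G$ is generated by $G\cap(A+XX^*)$. When $J=J_X$, the ideals $Q$ that occur are exactly those satisfying the two inclusions in Theorem B(1).

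Let $D\subset B$ be a gauge-invariant hereditary subalgebra. Intersection with $D$ is an equivariant lattice isomorphism from the ideals of $BDB$ onto those of $D$. This gives:

* **(P4)** $\Gamma(B)\subset\Gamma(D)$, and if $D$ has a hidden ideal then so does $B$.

**Lemma 1.** *Let $I\neq0$ be an ideal of $A$ with $X^*IX\subset I$. Put $Y=IX$ and $Y^0=I$. Then $Y^k=IX^k$, and the following are equivalent:*

(i) *$I$ is reversible and $I\subset J$;*

(ii) $Y^*Y=I=YY^*$;

(iii) *$Y^{k*}Y^k=I=Y^kY^{k*}$ for some $k\geq1$.*

*These conditions hold for every cycle in $J$. They imply that $IB_kI=IX^k$ for all $k\ge0$.*

*Proof.* Since $Y^*Y\subset I$, we have $Y=YI$, and so $Y^k=IX^k$. Left multiplication identifies $Y^kY^{k*}$ with $\mathcal K(Y^k)$. If $I\subset J=A\cap XX^*$, then $I\subset YY^*$, and by iteration $I\subset Y^kY^{k*}$. Hence (i) implies (ii), and a cycle in $J$ satisfies (iii). Clearly (ii) implies (i) and (iii).

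Assume (iii). Then $I=Y^{k*}Y^k\subset Y^*Y\subset I$, so $Y^{j*}Y^j=I$ for all $j$. With $W=Y^{k-1}$ we get
$$YY^*=W^*W\,YY^*\,W^*W=W^*\,Y^kY^{k*}\,W=W^*IW=I .$$
This is (ii).

Finally, (ii) and (P2) give
$$IB_k^{(r)}I=IB_k^{(r)}Y^rY^{r*}\subset Y^{k+r}Y^{r*}=Y^k .$$
By (P1), $IB_kI\subset Y^k$, and the reverse inclusion is clear. ∎

Thus a cycle $I$ in $J$ gives a near-cycle $(I,I)$. Also, $I\,\mathcal{DR}_X\,I=I\,\mathcal O_X\,I$ for every reversible ideal $I\subset J_X$.

## 3. Almost central elements

Choose one irreducible representation from each class in $\widehat B$, and regard $B\subset M=\prod_{\pi\in\widehat B}\mathcal B(\mathcal H_\pi)$. Bounded functions on $\widehat B$ are central elements of $M$. The circle acts on $\widehat B$ by the homeomorphisms $\pi\mapsto\pi\circ\gamma_\lambda$.

For $c\in B_+$ put $f_\lambda(\pi)=\|\pi(\gamma_\lambda(c))\|$. Each $f_\lambda$ is lower semicontinuous on $\widehat B$, and $\lambda\mapsto f_\lambda$ is continuous in the supremum norm. Hence $\min_\lambda f_\lambda$ is a uniform limit of finite minima, and so is lower semicontinuous. It is also invariant. Therefore:

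* **(P5)** The set $\{\pi:\min_\lambda f_\lambda(\pi)>0\}$ is the spectrum of a gauge-invariant ideal contained in the ideal generated by $c$.

**Lemma 2.** *Let $N$ be a hidden ideal, and let $G$ be the smallest gauge-invariant ideal containing it. Then $\Gamma(B)\neq\mathbb T$, and there is $k\ge1$ with the following properties.*

(i) *For each $\varepsilon\in(0,1)$ there are a positive $a\in G\cap B_0$ of norm one, an element $v\in B_k$ and a central unitary $z\in M$ with $\|v-za\|\le\varepsilon$.*

(ii) *If the only gauge-invariant ideals are $0$ and $B$, then $B_k=zB_0$ for a central unitary multiplier $z$ of $B$.*

*Proof.* Take $c\in N_+$ of norm one and define $f_\lambda$ as above. By (P5), $\min_\lambda f_\lambda=0$. So for $\pi$ in the nonempty open set $U=\{f_1>1/2\}$, the function $\lambda\mapsto f_\lambda(\pi)$ has oscillation greater than $1/2$. Put
$$g_k=\int_{\mathbb T}\bar\lambda^kf_\lambda\,d\lambda .$$
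Then $g_k(\pi\circ\gamma_\mu)=\mu^kg_k(\pi)$ and $g_{-k}=\overline{g_k}$.

By Fejér's theorem, some Fejér mean, of degree $R$, is within $1/8$ of $f_\lambda(\pi)$ for all $\lambda$ and $\pi$. Its oscillation in $\lambda$ is at most $4\sum_{k=1}^R|g_k(\pi)|$. Hence
$$\sum_{k=1}^R|g_k|>1/16\quad\text{on }U .$$

Call a bounded function on $\widehat B$ *tame* if every nonempty open set contains nonempty open sets on which its oscillation is arbitrarily small. Tame functions form a uniformly closed linear space. A bounded lower semicontinuous function $f$ is tame: inside an open set $O$, use $O\cap\{f>\sup_Of-\varepsilon\}$. So every $g_k$ is tame.

Choose a nonempty open $U'\subset U$ on which $g_1,\dots,g_R$ all oscillate by less than $1/(32R)$. Then some $k\geq1$ satisfies $|g_k|\ge1/(32R)$ on $U'$.

(i) Choose a nonempty open $V\subset U'$ and $\theta\in\mathbb T$ such that $g_k/|g_k|$ is within $\varepsilon$ of $\theta$ on $V$. Put $z=\bar\theta g_k/|g_k|$ where $g_k\ne0$, and $z=1$ elsewhere. Let $N_V\subset N$ be the ideal with spectrum $V$. Take a nonzero $d\in(N_V)_+$ and set
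$$a=\int\gamma_\lambda(d)\,d\lambda,\qquad v=\int\bar\lambda^k\gamma_\lambda(d)\,d\lambda ,$$
scaling $d$ so that $\|a\|=1$.

If $\pi(\gamma_\lambda(d))\neq0$, then $\pi\circ\gamma_\lambda\in V$, and so $|\bar\lambda^k-z(\pi)|\le\varepsilon$. For unit vectors $\xi,\eta\in\mathcal H_\pi$, the Cauchy–Schwarz inequality gives
$$|\langle(\pi(v)-z(\pi)\pi(a))\xi,\eta\rangle|\le\varepsilon\int\|\pi(\gamma_\lambda d)^{1/2}\xi\|\,\|\pi(\gamma_\lambda d)^{1/2}\eta\|\,d\lambda\le\varepsilon .$$
This proves (i).

If $\lambda^k=-1$, then $V$ is disjoint from its translate by $\lambda$. So $N_V\cap\gamma_\lambda(N_V)=0$, and $\Gamma(B)\neq\mathbb T$.

(ii) Now the translates of any nonempty open set cover $\widehat B$. Translation preserves $|g_k|$ and the oscillation of $g_k$. Hence $g_k$ has no zeros and, being tame, is continuous. By the Dauns–Hofmann theorem, $z=g_k/|g_k|$ is a central unitary multiplier. It satisfies $\gamma_\lambda(z)=\lambda^kz$, so $B_k=zB_0$. ∎

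## 4. Descent to the coefficient algebra

The next proposition is the main step. Riesz's lemma is used for a similar purpose in [MS], in corners cut down by projections. We work instead along an approximate unit, which requires neither projections nor minimality.

**Proposition 3.** *Let $N$ be a hidden ideal of $B$. There is a reversible ideal $I\subset J$ such that $N\cap IBI\ne0$ and $(I,H)$ is a near-cycle for every nonzero σ-unital hereditary subalgebra $H\subset I$.*

*Proof.* Fix $\varepsilon=1/10$. Take $G,k,a,v,z$ from Lemma 2(i), applied with $\varepsilon/4$.

**Step 1: construction of $I$.** Choose $r$, a positive $a'\in G\cap B_0^{(r)}$ of norm one, and $v'\in B_k^{(r)}$, with $\|a-a'\|\le\varepsilon/4$ and $\|v-v'\|\le\varepsilon/4$. Let $b=(a'-1+\varepsilon/4)_+\neq0$, and let $p\in M$ be its support projection. Since $\|(a'-1)p\|\le\varepsilon/4$, we have
$$\|(v'-z)p\|\le\varepsilon .\tag{1}$$

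Thus $pv'p$ is invertible in $pMp$, so $(pv'p)^r\ne0$. This power is the strong limit of $(b^tv'b^t)^r$ as $t\downarrow0$. Hence $bB_{kr}\ne0$, and (P3) gives $bX^{kr}\neq0$.

For $m\ge r$ put $E_m=\overline{bX^m}\subset X^m$. Let $I$ be the closed span of the spaces $E_m^*E_m$, $m\ge r$. It is a nonzero ideal of $A$ contained in $G$. Since $E_mX=E_{m+1}$, it satisfies $X^*IX\subset I$.

If $N\cap IBI=0$, then $INI=0$, and so $NI=0$. Applying $\gamma$ gives $GI=0$, contradicting $0\neq I\subset G$. Hence $N\cap IBI\neq0$.

Let $\Sigma$ be the upward directed cone of finite sums $\sum\xi_i^*\xi_i$ with $\xi_i\in\bigcup_mE_m$. The elements $e_s=s(1+s)^{-1}$, $s\in\Sigma$, form an approximate unit for $I$. They belong to $\Sigma$, as one sees by replacing each $\xi_i$ by $\xi_i(1+s)^{-1/2}$. Write $e_s=\sum\xi_i^*\xi_i$ and define
$$y_s=\sum\xi_i^*v'\xi_i .$$
By (P2) and $E_m=E_mI$, we have $y_s\in Z:=IX^k$. Since $\xi_i=p\xi_i$ and $z$ is central, (1) gives
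$$\|y_s-ze_s\|=\Big\|\sum\xi_i^*(v'-z)p\,\xi_i\Big\|\le\varepsilon .\tag{2}$$

**Step 2: $I$ is reversible.** Put $\kappa=\varepsilon(2+\varepsilon)<1$. By (2), for all $T\in M$,
$$\|y_s^*Ty_s-e_sTe_s\|\le\kappa\|T\|,\qquad\|y_sy_s^*-e_s^2\|\le\kappa .\tag{3}$$

The space $Z^*Z$ is an ideal of $I$, and $ZZ^*$ is an ideal of the C\*-algebra $I+ZZ^*$. By (3), the approximate unit $(e_s^2)$ of $I$ has norm at most $\kappa$ in both quotients. So the image of $I$ in both quotients is zero. That is, $Z^*Z=I$ and $I\subset ZZ^*$.

For $T\in ZZ^*$ we have $y_s^*Ty_s\in I$ and $e_sTe_s\to T$. Hence $\operatorname{dist}(T,I)\le\kappa\|T\|$. By Riesz's lemma, $I=ZZ^*$. Lemma 1 now shows that $I$ is reversible and contained in $J$.

**Step 3: the automorphism.** Let $H\subset I$ be a nonzero hereditary subalgebra with a strictly positive element $h$. Let $q\in M$ be the support of $h$, and put $W=HX^kH=HZH$. By Step 2, $W^*W\subset H$ and $WW^*\subset H$.

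A partition of unity on $(0,\|h\|]$ gives positive contractions $h_j,h_j'\in C^*(h)$ with $h_j'h_j=h_j$ and $\sum h_j^2=1$ strictly in the multiplier algebra of $H$. Choose $s_j$ with $\|h_j'(1-e_{s_j})h_j'\|\le\varepsilon$. By (2), $\|h_j'(y_{s_j}-z)h_j'\|\le2\varepsilon$. Consider the series
$$w=\sum_jh_jy_{s_j}h_j .$$
We use the inequality
$$\Big\|\sum c_j^*t_jd_j\Big\|\le\sup_j\|t_j\|\,\Big\|\sum c_j^*c_j\Big\|^{1/2}\Big\|\sum d_j^*d_j\Big\|^{1/2}.$$
It shows that the partial sums are bounded, and that they converge in norm after multiplication on either side by an element of $H$. So the series converges strongly to an element $w\in qMq$ with $wH\subset W$ and $Hw\subset W$. The same inequality gives $\|w-zq\|\le2\varepsilon$.

It follows that $w^*W=w^*HW\subset W^*W\subset H$, and likewise $Ww^*\subset H$. Thus $w^*w$ is a multiplier of $H$. As $w$ is invertible in $qMq$, the element $u=w|w|^{-1}$ is a unitary of $qMq$. Since $|w|^{-1}$ multiplies $H$, we have $uH,Hu\subset W$ and $u^*W,Wu^*\subset H$. Hence $W=uH=Hu$.

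Therefore $\alpha=u^*(\cdot)u$ is an automorphism of $H$, and $c\mapsto uc$ is an isomorphism ${}_\alpha H\to W$. Finally, $\|u-w\|=\|q-|w|\|\le2\varepsilon$. So $\|u-zq\|\le4\varepsilon$, and $\|\alpha-\mathrm{id}\|\le8\varepsilon<2$. ∎

## 5. Proof of Theorem A

Let $(I,H)$ be a near-cycle in $J$ of length $n$, with isomorphism $U:{}_\alpha H\to HX^nH$. Put $D=HBH$. By Lemma 1, $D_0=H$ and $D_k=HX^kH$ for $k\geq1$.

We have $U(h)U(h')^*=\alpha^{-1}(hh'^*)$, because both sides lie in $H$ and act identically on $D_n$. So $D_nD_n^*=H$. Consequently the formula $u(hd)=U(h)d$ defines a unitary multiplier $u$ of $D$ with
$$\gamma_\lambda(u)=\lambda^nu,\qquad u^*hu=\alpha(h)\quad(h\in H).$$

We use two classical theorems (see also [Pe, §§8.6–8.7]). By Kadison and Ringrose [KR], $\|\alpha-\mathrm{id}\|<2$ implies that $\alpha=e^\delta$ for a bounded \*-derivation $\delta$ of $H$. By the Kadison–Sakai theorem, $\delta=i[t,\cdot\,]$ for a self-adjoint $t\in H^{**}$ with $\|t\|\le\|\delta\|$.

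**Lemma 4.**

(i) *The weak closure of $D_n$ in $D^{**}$ contains a unitary commuting with $H^{**}$.*

(ii) *Let $\sigma$ be an irreducible representation of $D$. Then $\sigma|_H$ is a direct sum of at most $n$ irreducible representations, and the spectrum of $\sigma(u)$ lies in a union of $n$ arcs of length $2\|\delta\|$.*

*Proof.* (i) The unitary $c=ue^{it}$ satisfies $c^*hc=h$ for $h\in H$, and it lies in the weak closure of $uH=D_n$. It also commutes with $u=ce^{-it}$.

(ii) Let $C\subset D$ be the fixed-point algebra of the $n$-th roots of unity. It is the closed span of the spaces $u^jH$, $j\in\mathbb Z$, so $c$ is central in $C^{**}$.

Put $\rho=\bigoplus_{\mu^n=1}\sigma\circ\gamma_\mu$, and write $\tilde\eta=(\eta,\dots,\eta)$. Then
$$\langle\rho(d)\tilde\eta,\rho(d')\tilde\eta'\rangle=\Big\langle\sigma\Big(\sum_\mu\gamma_\mu(d'^*d)\Big)\eta,\eta'\Big\rangle ,$$
and the sum belongs to $C$. So mutually orthogonal nonzero $\sigma(C)$-invariant subspaces generate mutually orthogonal nonzero $\rho(D)$-invariant subspaces. There are at most $n$ of the latter, because $\rho$ is a sum of $n$ irreducible representations. Hence $\sigma|_C$ is a sum of at most $n$ irreducible representations.

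On each summand $c$ acts as a scalar, so $u$ acts as a scalar multiple of $e^{-it}\in H^{**}$. Thus each summand is irreducible for $H$, and the claim about the spectrum follows. ∎

*Proof of Theorem A.* The implication (a)⇒(b) is immediate, and (b)⇒(a) is part of Lemma 2. Proposition 3 gives (c)⇒(a). If $A$ is separable, we may take $H=I$ in that proposition.

For (a)⇒(c), let $(I,H)$ be a near-cycle in $J$ of length $n$. We first arrange that $\|\delta\|\le1/n$, by a standard argument with spectral subspaces (cf. [Pe, Chapter 8]).

The Arveson spectrum of the flow $(e^{\tau\delta})_{\tau\in\mathbb R}$ is compact and symmetric. Let $s$ be its maximum, and let $L\neq0$ be the spectral subspace of $[s-1/n,s]$. Then $H'=L^*HL$ is a nonzero invariant hereditary subalgebra. The spectrum of $L^*$ is bounded above by $-s+1/n$, and that of $HL\subset H$ is bounded above by $s$. So the spectrum of $H'$ is bounded above by $1/n$. As $H'$ is self-adjoint, its spectrum lies in $[-1/n,1/n]$.

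Bernstein's inequality gives $\|\delta|_{H'}\|\le1/n$. Also $H'X^nH'=uH'$. We may therefore replace $H$ by $H'$.

By Lemma 4, for each irreducible representation $\sigma$ of $D$, the spectrum of $\sigma(u)$ now misses an open arc of length $(2\pi-2)/n$. Take a nonzero $F\in C(\mathbb T)$ supported in an arc of length $1/n$. Let $N$ be the ideal of $D$ generated by $F(u)D$. It is nonzero, because $\gamma_\lambda(u)=\lambda^nu$ forces $u$ to have spectrum $\mathbb T$.

For every irreducible $\sigma$ there is $\lambda$ with $F(\lambda^n\sigma(u))=0$. Then $\sigma\circ\gamma_\lambda$ vanishes on $N$, so $\sigma$ vanishes on $N\cap D_0$. Thus $N$ is hidden, and (a) fails by (P4).

It remains to compare the Connes spectra. We claim that
$$\Gamma(B)=\bigcap\{\Gamma(IBI):I\subset J\text{ reversible}\},$$
where an empty intersection means $\mathbb T$. The inclusion $\subset$ is (P4). Conversely, suppose $N\neq0$ and $N\cap\gamma_\lambda(N)=0$. Then $N$ is hidden, and Proposition 3 gives a reversible $I\subset J$ with $N\cap IBI\ne0$. Hence $\lambda\notin\Gamma(IBI)$. This proves the claim. By Lemma 1, the right-hand side is the same for $\mathcal O_X$ and $\mathcal{DR}_X$. ∎

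## 6. Proof of Theorem B

Call $B$ *gauge-simple* if its only gauge-invariant ideals are $0$ and $B$. We first show that $B$ is simple if and only if it is gauge-simple and $X$ has no cycle in $J$.

Necessity follows from Theorem A, since cycles give near-cycles. Conversely, suppose $B$ is gauge-simple but not simple. Then it has a hidden ideal. Proposition 3 gives a reversible $I\subset J$, and Lemma 2(ii) gives $B_k=zB_0$ with $z$ a central unitary multiplier. By Lemma 1,
$$IX^k=IB_kI=zIB_0I=zI\cong I .$$
So $I$ is a cycle in $J$.

**(1)** Every nonzero gauge-invariant ideal of $\mathcal O_X$ meets $A$, and $A$ generates $\mathcal O_X$ as an ideal. By Katsura's description in §2, the stated condition on $Q$ is therefore equivalent to gauge-simplicity.

**(2)** We show that (U) is equivalent to gauge-simplicity of the unital algebra $\mathcal{DR}_X$. If (U) holds, every nonzero gauge-invariant ideal contains $1$, because it meets $A$.

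Conversely, assume gauge-simplicity and let $0\ne a\in A_+$. The ideal generated by $a$ is gauge-invariant, so $\sum b_jab_j^*=1$ for finitely many $b_j$. Approximate the $b_j$ by finite sums of elements of spaces $\mathcal L(X^m,X^n)$ with a common $n$, and average over $\gamma$. This gives $T_i\in\mathcal L(X^{m_i},X^n)$ such that $S=\sum T_iaT_i^*\in\mathcal L(X^n)$ satisfies $\|S-1\|<1$. The operators $S^{-1/2}T_i$ satisfy (U).

**(3)** Suppose that (U) holds and $I$ is a cycle in $J_X$. By Lemma 1, $I\subset X^mX^{m*}$ for all $m$. Applying (U) to a nonzero $a\in I_+$ gives $1\in X^nX^{n*}$. An approximate unit of $XX^*$ is a left approximate unit for $X^nX^{n*}$, so it converges to $1$ in norm. Hence $1\in\mathcal K(X)$, and $X$ is algebraically finitely generated.

**(4)** If $A$ has no such ideal $Q$, then every nonzero gauge-invariant ideal contains $A$, and hence $1$. So (U) holds.

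Conversely, assume (U), and let $Q\ne0$ satisfy $X^*QX\subset Q$. Apply (U) to a nonzero $a\in Q_+$. For $\xi\in X^n$ we get
$$\xi^*\xi=\sum(T_i^*\xi)^*a(T_i^*\xi)\in Q .$$
Since $X^n$ is full, $Q=A$.

Under these equivalent conditions the only possible cycle is $I=A$. If $X^n\cong A$, then $X^nX^{n*}=A=X^{n*}X^n$ in $\mathcal{DR}_X$, and Lemma 1 gives $A\subset J_X$. So there is a cycle in $J_X$ exactly when $X^n\cong A$ for some $n\ge1$. Now apply (2). ∎

## 7. Proof of Theorem C

**Proposition 5.** *Let $P$ be a primitive ideal of $B=\mathcal O(J,X)$ that is not gauge-invariant, and let $N\not\subset P$ be an ideal. There are $k\ge1$, $x\in X^k$ and $\tau\in(0,1)$ with*
$$(\operatorname{Re}x-\tau)_+\in N\setminus P,\qquad1\in\operatorname{sp}_P(x)\setminus\operatorname{sp}_N(x).$$

*Proof.* Let $G=\bigcap_\lambda\gamma_\lambda(P)$. Use bars for images in the relative Cuntz–Pimsner algebra $\bar B=B/G$. The ideal $\bar P$ is hidden, so Proposition 3 gives a near-cycle $(I,H)$ for $\bar X$, of length $n$ say. Put $D=H\bar BH$.

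Let $\sigma$ be an irreducible representation of $\bar B$ with kernel $\bar P$. Since $H\subset\bar B_0$, we have $\sigma(H)\ne0$. So $\sigma|_D$ is irreducible on its essential subspace. By Lemma 4(ii), there is a minimal projection $q$ of $H^{**}\subset\bar B^{**}$ such that $\sigma(q)$ is nonzero and of finite rank.

**Step 1: the corner defined by $q$.** Put $V_j=qD_jq$. For $d,d'\in D_j$, both $qd^*qd'q$ and $qdqd'^*q$ lie in $qH^{**}q=\mathbb Cq$. So each $V_j$ is either zero or spanned by a unitary of $q\bar B^{**}q$. In particular, $V_j$ is weakly closed.

Approximating $q$ weakly by elements of $H$ now gives $q\bar B_jq=V_j$ and $V_iV_j\subset V_{i+j}$. Also $V_j^*=V_{-j}$, and $V_n\neq0$ by Lemma 4(i). Hence $\{j:V_j\ne0\}=k\mathbb Z$ for some $k\ge1$, and
$$V_{mk}=\mathbb Cw^m\qquad(m\in\mathbb Z)$$
for a unitary $w=qx_0q$ of the corner, with $x_0\in D_k$.

Since $\sigma(q)$ has finite rank, we may multiply $x_0$ by a scalar so that $\sigma(w)\eta=\eta$ for some unit vector $\eta$. Let $\omega_0$ be the corresponding vector state of $B$. It does not vanish on $N$, because $N\not\subset P$ and $\eta$ is cyclic. Its restriction $\varphi$ to $A$ is a pure state, because $q$ is also minimal in $\bar A^{**}$.

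**Step 2: a contraction fixing $\eta$.** Kadison's transitivity theorem applies to finite direct sums of irreducible representations. It gives a self-adjoint $h\in H$ such that $\sigma(h)$ agrees with $\sigma(q)$ on the vectors $\eta$, $\sigma(x_0)\eta$ and $\sigma(x_0)^*\eta$. Then $\sigma(hx_0h)$ and its adjoint both fix $\eta$.

Lift $hx_0h\in D_k\subset\bar X^k$ to $x_1\in X^k$. Put $y=x_1g(x_1^*x_1)$, where $g(s)=\min(1,s^{-1/2})$. Then $y\in X^k$ is a contraction with $\sigma(\bar y)\eta=\eta$. It follows that the element $q\bar yq$ of $\mathbb Cw$ equals $w$.

**Step 3: $\omega_0$ is the only state $\omega$ of $B$ with $\omega|_A=\varphi$ and $\omega(y)=1$.** The cyclic vector of such a state $\omega$ is fixed by $y$. For $b\in G\cap B_0^{(r)}$, (P2) gives $y^{*r}by^r\in G\cap A$. Hence
$$\omega(b)=\omega(y^{*r}by^r)=\varphi(y^{*r}by^r)=0 .$$
So $\omega$ vanishes on $G\cap B_0$, which contains an approximate unit of $G$. Thus $\omega$ factors through $\bar B$.

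There $\omega(q)=\varphi(q)=1$, so $\omega(w)=\omega(\bar y)=1$. Hence $\omega(w^m)=1$ for all $m$. By Step 1, these values determine $\omega(b)=\omega(qbq)$ for every homogeneous $b\in\bar B$. Therefore $\omega=\omega_0$.

**Step 4: compactness.** Let $E=\{e\in A:0\le e\le1,\ \varphi(e)=1\}$. This set is convex, and by transitivity it contains some element $e_0$.

A state $\omega$ that equals $1$ on $E$ restricts to $\varphi$. Indeed, if $l$ is a contraction in the left kernel $L_\varphi$, then $e_0(1-l^*l)e_0\in E$, so $\omega(l^*l)=0$. The assertion follows because $\ker\varphi=L_\varphi+L_\varphi^*$.

Let $S$ be the weak\* compact set of positive functionals on $B$ of norm at most one that vanish on $N$. For $e\in E$ put
$$S_e=\{\omega\in S:\omega(e)=\omega(y)=1\}.$$
These sets are compact, and $S_e\cap S_{e'}=S_{(e+e')/2}$. Their intersection is empty by Step 3, since $\omega_0\notin S$. Hence some $S_e$ is empty. Put $x=ye\in X^k$.

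If $\omega\in S$ had $\omega(\operatorname{Re}x)=1$, its cyclic vector would be fixed by $ye$. It would then be fixed by $e$ and by $y$, giving $\omega\in S_e$. So, by compactness of $S$, there is $\tau\in(0,1)$ with $\operatorname{Re}x\le\tau$ in the unitization of $B/N$. Thus $(\operatorname{Re}x-\tau)_+\in N$, and $1-x$ is invertible modulo $N$.

On the other hand, $\sigma(\bar x)\eta=\eta$. So $1\in\operatorname{sp}_P(x)$ and $(\operatorname{Re}x-\tau)_+\notin P$. ∎

*Proof of Theorem C.* Let $P$ be a primitive ideal with $N\not\subset P$. If $P$ is not gauge-invariant, Proposition 5 applies. If $P$ is gauge-invariant, apply (P5) to some $c\in N_+\setminus P$. This gives a gauge-invariant ideal $G\subset N$ with $G\not\subset P$. Since $G$ is generated by $G\cap(A+XX^*)$, we obtain
$$N\cap(A+XX^*)\not\subset P\quad\text{if $P$ is gauge-invariant.}\tag{4}$$

**(1)** Use (4), and Proposition 5 with $x$ replaced by $x/(2\tau)$. They show that every primitive ideal containing the listed elements contains $N$. So these elements generate $N$.

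**(2)** Necessity is clear. If $N\not\subset N'$, choose a primitive $P\supset N'$ with $N\not\subset P$. Either (4) shows that the first condition fails, or Proposition 5 gives $x$ with $1\in\operatorname{sp}_P(x)\subset\operatorname{sp}_{N'}(x)$ and $1\notin\operatorname{sp}_N(x)$.

**(3)** The ideals $N$ and $\gamma_\lambda(N)$ have the same intersection with $A+XX^*$. For $x\in X^k$ we have $\operatorname{sp}_{\gamma_\lambda(N)}(x)=\bar\lambda^k\operatorname{sp}_N(x)$. Now apply (2).

**(4)** Necessity follows from the gauge action. Conversely, by (3) the ideal $\ker\pi\cap\mathcal O_X$ is gauge-invariant. It meets $A$ trivially, so it is zero. This settles the case of $\mathcal O_X$. For $\mathcal{DR}_X$, a nonzero kernel would be hidden. By Proposition 3 and Lemma 1 it would then meet some $I\,\mathcal{DR}_X\,I\subset\mathcal O_X$, which is impossible.

**(5)** An ideal that is not gauge-invariant becomes hidden in the quotient by the largest gauge-invariant ideal it contains. Conversely, the preimage of a hidden ideal is not gauge-invariant. So all ideals are gauge-invariant exactly when no quotient $\mathcal O(Q'/Q,X/XQ)$ has a hidden ideal. Apply Theorem A. ∎

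## 8. Two examples

**Example 1: a near-cycle without any cycle.** This reflects the known difference between pure and proper outerness (cf. [KM1, §2]).

Let $p$ be a projection on $\mathcal H=\ell^2$ of infinite rank and corank, and let $\Omega\in\ker p$ be a unit vector. On the infinite tensor product of $(\mathcal H,\Omega)$, let $A$ be the closed span of the algebras $K_j=\mathcal K(\mathcal H^{\otimes j})\otimes1$, $j\ge0$. Put
$$w=\bigotimes_{j\ge1}\exp(i2^{-j}p),\qquad\alpha=\operatorname{Ad}w,\qquad X={}_\alpha A .$$
Since $\|w-1\|<1$, the pair $(A,A)$ is a near-cycle in $J_X=A$. So uniqueness fails for $\mathcal O_X$.

Suppose $I$ is a cycle, so that $\alpha^n|_I$ is implemented by a unitary multiplier of $I$. As $I$ acts irreducibly, $w^nI\subset I$. The ideal $I$ meets some $K_0+\dots+K_j$, in which $K_j$ is a simple essential ideal. Hence $I$ contains the projection $e\in K_j$ given by $\Omega^{\otimes j}$, and $w^ne\in A$.

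Compress to the subspace $\Omega^{\otimes j}\otimes\mathcal H\otimes\Omega\otimes\cdots$. This sends $A$ into $\mathbb C1+\mathcal K(\mathcal H)$. It sends $w^ne$ to $\exp(in2^{-j-1}p)$, which is not in $\mathbb C1+\mathcal K(\mathcal H)$. This contradiction shows that $X$ has no cycle.

**Example 2: $\mathcal{DR}_X$ simple and $\mathcal O_X$ not simple.** Let $A=\mathbb Cp_1\oplus\mathbb Cp_2$ and $X=p_1Xp_2\oplus p_2Xp_2$, with both summands equal to $\ell^2$. Both projections have infinite rank on the Hilbert space $X$, so (U) holds. By Theorem B(3), $\mathcal{DR}_X$ is simple.

No positive tensor power of $X$ contains an isometry, so [DPZ, Theorem 4.7] does not apply. Here $J_X=0$, and Theorem B(1) with $Q=\mathbb Cp_2$ shows that $\mathcal O_X$ is not simple.

## References

* **[CKO]** T. M. Carlsen, B. K. Kwaśniewski, E. Ortega, *Topological freeness for C\*-correspondences*, arXiv:1801.03142.
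* **[DPZ]** S. Doplicher, C. Pinzari, R. Zuccante, *The C\*-algebra of a Hilbert bimodule*, arXiv:funct-an/9707006.
* **[ET]** M. Eryüzlü Paulovicks, M. Tomforde, *A Cuntz–Krieger uniqueness theorem for Cuntz–Pimsner algebras*, arXiv:2212.00248.
* **[HS]** J. H. Hong, W. Szymański, *The primitive ideal space of the C\*-algebras of infinite graphs*, J. Math. Soc. Japan 56 (2004).
* **[Ka]** T. Katsura, *Ideal structure of C\*-algebras associated with C\*-correspondences*, Pacific J. Math. 230 (2007).
* **[KM1]** B. K. Kwaśniewski, R. Meyer, *Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles*, arXiv:1611.06954.
* **[KM2]** B. K. Kwaśniewski, R. Meyer, *C\*-irreducible regular inclusions, Galois correspondence and aperiodicity*, arXiv:2609.27518.
* **[KR]** R. V. Kadison, J. R. Ringrose, *Derivations and automorphisms of operator algebras*, Comm. Math. Phys. 4 (1967).
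* **[Kw]** B. K. Kwaśniewski, *C\*-algebras generalizing both relative Cuntz–Pimsner and Doplicher–Roberts algebras*, arXiv:0906.4382.
* **[MS]** M. Mukohara, Y. Suzuki, *Stabilization theorem and symmetric structure of Cuntz–Pimsner algebras*, arXiv:2605.21128.
* **[OP]** D. Olesen, G. K. Pedersen, *Applications of the Connes spectrum to C\*-dynamical systems I–III*, J. Funct. Anal. 30 (1978), 36 (1980), 45 (1982).
* **[Pe]** G. K. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.
* **[Sch]** J. Schweizer, *Dilations of C\*-correspondences and the simplicity of Cuntz–Pimsner algebras*, J. Funct. Anal. 180 (2001).
* **[Sz]** W. Szymański, *General Cuntz–Krieger uniqueness theorem*, Internat. J. Math. 13 (2002).
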